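\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\FO}{{\sf FO}}
\newcommand{\ML}{{\sf ML}}
\newcommand{\PDL}{{\sf PDL}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ed}[1]{\xrightarrow{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Modal characterisation theorems for reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
First-order logic with a reachability predicate is a standard language for describing transition systems. We prove that, over the class of all Kripke models, its bisimulation-invariant fragment is exactly modal logic with the master modality. We then determine which families of regular path predicates, closed under union, difference and quotients, admit such a characterisation. In particular, the characterisation of common knowledge logic that Canavoi and Otto obtained over {\sf S5} models holds over arbitrary models if and only if the groups of agents are pairwise disjoint. Its analogue for test-free propositional dynamic logic holds if and only if there is just one action.
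\end{abstract}

\section{Introduction}

Many applications of modal logic involve paths of unbounded length. A system is safe if no error state can be reached, and a fact is common knowledge if no chain of alternatives leads to a world where it fails. Both statements use the {\em master modality} $\dia{*}$, which follows the reflexive, transitive closure of accessibility. The resulting logic $\ML[*]$ is also known as the temporal logic {\sf EX+EF}. Its classical counterpart is first-order logic with a reachability predicate, $\FO[*]$ (see e.g.~\cite{WT}).

Van Benthem's theorem~\cite{vB} identifies basic modal logic with the bisimulation-invariant fragment of first-order logic, and Rosen~\cite{Rosen} proved the same over finite models. One would like to know whether $\ML[*]$ and $\FO[*]$ are related in this way. Neither of the usual proofs applies. Reachability destroys compactness, and it puts all points of a rooted model within Gaifman distance two of each other. Unravelling does not settle the matter either, since on trees $\FO[*]$ expresses the `until' operator, which $\ML[*]$ does not.

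Several neighbouring cases are understood. If the one-step relation is dropped, we are left with modal logic on transitive frames, studied by Dawar and Otto~\cite{DO} and by ten Cate and Facchini~\cite{tCF}. With quantification over paths or chains, one obtains characterisations of the stronger logics ${\sf CTL}^*$~\cite{MR} and $\PDL$~\cite{Car}. The closest result is due to Canavoi and Otto~\cite{CO}. Over {\sf S5} models, they show that common knowledge logic is the bisimulation-invariant fragment of first-order logic with a reachability predicate for every group of agents. Their proof covers models by Cayley graphs and relies on the accessibility relations being equivalences. To our knowledge the question has remained open over arbitrary models, even for a single relation.

In this paper we show that $\ML[*]$ is the bisimulation-invariant fragment of $\FO[*]$ over all Kripke models (Theorem~\ref{thm:master}). We also solve the more general problem in which both logics may follow paths labelled by words from given regular languages. For a family of languages closed under union, difference and quotients, the characterisation holds exactly when the family has no {\em nested loops}, the typical example of which is the pair $a^*$, $\{a,b\}^*$ (Theorem~\ref{thm:dichotomy}). This settles the question for common knowledge logic with any choice of groups and for test-free $\PDL$. The counterexample also shows that the theorem of Canavoi and Otto fails when {\sf S5} is weakened to {\sf S4}.

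Our strategy is to make models strongly connected, so that reachability carries no information and locality becomes available again. Several ingredients have precedents. The induction along strongly connected sets of types, and the form of Lemma~\ref{lem:local}, come from the analysis of {\sf EX+EF} on finite trees by Boja\'nczyk and Walukiewicz~\cite{BW}. We evaluate each component of a model from a finite summary of what lies beyond it, as Fern\'andez-Duque and Papafilippou~\cite{FP} do for clusters of weakly transitive frames. Rewiring edges between locally similar points is a technique used in~\cite{FSV,PS}, and the truncation in Proposition~\ref{prop:positive} is Otto's locality argument~\cite{Otto}.

\subsection*{Layout}
Section~\ref{sec:prelim} fixes the logics and lists the results that we quote. Section~\ref{sec:types} introduces types and shows when cycles can be created without changing them. Section~\ref{sec:recurrent} studies strongly connected models. In Section~\ref{sec:master} we prove the characterisation of $\ML[*]$ and show that it fails in the finite. Section~\ref{sec:regular} treats regular path predicates.

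\section{Preliminaries}\label{sec:prelim}

Fix a finite, non-empty set $A$ of {\em actions}. There is an infinite supply of proposition letters, but each argument will involve only a finite set $P$ of them.

\begin{definition}
A model $M$ is a set of points with a binary relation $R_a$ for each $a\in A$ and a valuation assigning a subset of $P$ to each point. We write $x\ed{w}y$ if some path from $x$ to $y$ is labelled by $w\in A^*$. Paths may repeat points and may have length $0$. For $L\subseteq A^*$, let $R_L(x,y)$ mean that $x\ed{w}y$ for some $w\in L$.

Given a family $\LL$ of regular languages, $\FO[\LL]$ is first-order logic with equality and the predicates $p$, $R_a$ and $R_L$ for $L\in\LL$. The logic $\ML[\LL]$ is given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia a\varphi\mid\dia L\varphi ,
\]
where $\dia a$ and $\dia L$ are the diamonds of $R_a$ and $R_L$. When $\LL=\{A^*\}$ we write $\FO[*]$, $\ML[*]$ and $\dia *$, with $[*]=\neg\dia*\neg$.
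\end{definition}

\begin{example}
If $A$ is a set of agents and $\mathcal G$ is a set of non-empty subsets of $A$, then $\ML[\{B^*:B\in\mathcal G\}]$ is epistemic logic with common knowledge for the groups in $\mathcal G$. If $\LL$ is the family $\sf Reg$ of all regular languages, then $\ML[\LL]$ is test-free $\PDL$.
\end{example}

We write $\sim$ for bisimilarity with respect to the valuation and the relations $R_a$. Its approximations are defined as usual: $x\sim_0y$ if $x,y$ have the same valuation, and $x\sim_{k+1}y$ if in addition, for each $a$, every $a$-successor of either point is $\sim_k$-related to an $a$-successor of the other. A {\em $k$-pattern} is a $\sim_k$-class. There are finitely many $k$-patterns, and we identify each with a basic modal formula that defines it.

A formula $\varphi(x)$ is {\em invariant} if it has the same truth value at any two bisimilar pointed models, finite or not. Every formula of $\ML[\LL]$ translates to an invariant formula of $\FO[\LL]$. We write $\FO[\LL]/{\sim}\equiv\ML[\LL]$ if, conversely, every invariant formula of $\FO[\LL]$ is equivalent to one of $\ML[\LL]$.

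\begin{theorem}[\cite{JW,Kozen}]\label{thm:JW}
Every invariant formula of monadic second-order logic is equivalent to a formula of the modal $\mu$-calculus. Every satisfiable formula of the modal $\mu$-calculus has a finite model.
\end{theorem}

Reachability is definable in monadic second-order logic. Hence two invariant formulas of $\FO[*]$ that agree on finite models agree on all models.

The {\em $\rho$-ball} around a point of a relational structure is the pointed substructure on the points within distance $\rho$ of it in the Gaifman graph.

\begin{theorem}[Hanf, Gaifman; see \cite{EF}]\label{thm:locality}
The following hold in every finite relational signature.
\begin{enumerate}
\item Suppose that two structures have bounded degree, and that each isomorphism type of $3^q$-ball occurs in neither or infinitely often in both. Then they satisfy the same first-order sentences of quantifier rank at most $q$.
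\item For each first-order formula $\varphi(x)$ there is $\rho$ such that any two points of one structure with isomorphic $\rho$-balls agree on $\varphi$.
\end{enumerate}
\end{theorem}

We also use Ehrenfeucht--Fra\"iss\'e games and the fact that the linear orders $\omega$ and $\omega+\mathbb Z$ are elementarily equivalent.

\section{Types and exits}\label{sec:types}

Until the end of the proof of Theorem~\ref{thm:master}, fix $P$ and a number $q$. Write $\equiv_q$ for agreement of pointed models on the formulas of $\FO[*]$ of quantifier rank at most $q$.

\begin{definition}
A type is a class of the least equivalence relation on pointed models that contains both $\sim$ and $\equiv_q$. The type of $(M,x)$ is denoted $\tp(M,x)$.
\end{definition}

Since $\equiv_q$ has finite index, there are finitely many types. Every invariant formula of rank at most $q$ defines a union of types, so our task is to define each type in $\ML[*]$.

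To {\em attach} $(N,y)$ to a point $x$ {\em by $a$} means to add a disjoint copy of $N$ and the edge $x\ed a y$.

\begin{lemma}\label{lem:subst}
Attach any family of pointed models $(N_i,y_i)$ to points $x_i$ of a model $M$, by actions $a_i$. The types of the points of $M$ in the result do not change if each $(N_i,y_i)$ is replaced by a pointed model of the same type.
\end{lemma}

\begin{proof}
This is clear if all replacements are bisimilar to the originals. If they are all $\equiv_q$-equivalent to the originals, Duplicator copies moves in $M$ and follows a winning strategy in each $N_i$. This respects reachability: no path leaves $N_i$, and $u\in M$ reaches $v\in N_i$ iff $u$ reaches $x_i$ and $y_i$ reaches $v$.

In general, two pointed models of the same type are linked by a chain alternating between $\sim$ and $\equiv_q$. As $\equiv_q$ has finite index, these chains can be chosen of bounded length. By padding, we may assume that they all have the same length and start with $\sim$. Now follow all the chains simultaneously.\qed
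\end{proof}

Thus we may remove part of a model, provided that we record the types to which the removed edges led.

\begin{definition}
An exit is a pair $(a,\tau)$ of an action and a type. A colour is a pair $(V,E)$, where $V\subseteq P$ and $E$ is a set of exits. A piece $X$ is an $A$-labelled directed graph with a colour at each point.

Fix a representative of each type. The model $\widehat X$ is obtained by giving each point of colour $(V,E)$ the valuation $V$ and, for each $(a,\tau)\in E$, attaching the representative of $\tau$ to it by $a$. We set $\tp(X,x)=\tp(\widehat X,x)$. The type of a single point of colour $c$ with no edges is denoted $\delta(c)$.
\end{definition}

A model is a piece without exits. Conversely, we regard pieces as models with one proposition letter per colour. In this way $\sim$, $\sim_k$, $\equiv_q$, patterns and formulas all apply to pieces.

\begin{definition}
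Let $X$ be a piece. For $Z\subseteq X$, the cut $X|Z$ is the restriction of $X$ to $Z$ in which $(a,\tp(X,y))$ is added to the exits of $x\in Z$ whenever $x\ed a y\notin Z$.

A labelling $\lambda$ assigns a type to each point of $X$. It is consistent at a point $x$ of colour $(V,E)$ if
\[
\lambda(x)=\delta\big(V,\ E\cup\{(a,\lambda(y)):x\ed a y\}\big),
\]
and consistent if this holds everywhere. It is correct if $\lambda(x)=\tp(X,x)$ for all $x$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Pointed pieces related by $\sim$ or by $\equiv_q$ have the same type.
\item If $x\in Z\subseteq X$, then $\tp(X|Z,x)=\tp(X,x)$.
\item The correct labelling is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a bisimulation extends to the attached representatives in the obvious way. For $\equiv_q$, Duplicator treats a move in a representative attached to $u$ as a move to $u$, and replies with the corresponding point of the corresponding representative.

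For (2), take $Z$ with its attached representatives. For each edge $u\ed a y$ leaving $Z$, attach $(\widehat X,y)$ to $u$ by $a$. At $x$, the result is bisimilar to $\widehat X$. Replace the new copies by representatives, using Lemma~\ref{lem:subst}, and merge duplicates by a bisimulation. This yields $\widehat{X|Z}$.

For (3), add a new point $x'$ with the colour and successors of $x$. It is bisimilar to $x$, so the claim follows from (1) and from (2) with $Z=\{x'\}$.\qed
\end{proof}

A piece with no infinite path has just one consistent labelling, by well-founded induction, and this labelling is therefore correct. In the presence of cycles there may be several. Given a labelling $\lambda$, call an edge $x\ed a y$ {\em backed} if $(a,\lambda(y))$ is an exit of $x$. Adding or deleting backed edges does not affect consistency.

\begin{lemma}\label{lem:loop}
A consistent labelling $\lambda$ of a finite piece $X$ is correct if every cycle contains a backed edge.
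\end{lemma}

\begin{proof}
For a linear order $I$, define a piece $X_I$ on $X\times I$, where $(x,i)$ has the colour and label of $x$. An edge $x\ed a y$ that is not backed gives the edges $(x,i)\ed a(y,i)$. A backed one gives the edges $(x,i)\ed a(y,j)$ for all $j<i$. The labelling of $X_I$ is consistent. The piece $X_\omega$ has no infinite path, so its labelling is correct.

Fix $x,y\in X$, and let $k$ be the least positive number of backed edges on a path from $x$ to $y$, if there is such a path. Then $(x,i)$ reaches $(y,j)$ iff one of the following holds:
\begin{itemize}
\item $i=j$ and $x$ reaches $y$ without using backed edges;
\item $k$ exists, $j<i$, and at least $k-1$ elements lie strictly between $j$ and $i$.
\end{itemize}
Thus reachability in $X_I$, like its edges and colours, is given by first-order conditions on $(I,<)$ that do not depend on $I$.

By Lemma~\ref{lem:basic}(1), the pointed pieces of type $\lambda(x)$ are defined by a formula of $\FO[*]$. Since $X$ is finite, `the labelling of $X_I$ is correct' is therefore a first-order sentence about $I$. It holds in $\omega$, and hence in $\omega+\mathbb Z$.

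Now cut $X_{\omega+\mathbb Z}$ to $X\times\mathbb Z$. All edges leaving this set are backed, so no new exit appears and the result is $X_{\mathbb Z}$. Its labelling is correct by Lemma~\ref{lem:basic}(2). Finally, the projection from $X_{\mathbb Z}$ to $X$ is a bisimulation.\qed
\end{proof}

\section{Recurrent pieces}\label{sec:recurrent}

Call a piece {\em recurrent} if it is finite, strongly connected and has at least one edge. We first show that types in a recurrent piece depend only on patterns. Set
\[
m=2\cdot3^q+2,\qquad n=m+1.
\]

We will use the following construction twice. Let $X_1,X_2$ be finite pieces with $(X_1,u_0)\sim_k(X_2,v_0)$. Their {\em common unravelling} of depth $k$ is the finite tree $T$ of all sequences
\[
t=(u_0,v_0)\,a_1\,(u_1,v_1)\cdots a_j\,(u_j,v_j),\qquad j\le k,
\]
such that $u_{i-1}\ed{a_i}u_i$, $v_{i-1}\ed{a_i}v_i$ and $u_i\sim_{k-i}v_i$ for $1\le i\le j$. Its edges are the one-step extensions, labelled by the added action. Put $\pi_1(t)=u_j$ and $\pi_2(t)=v_j$, and give $t$ the common colour of these points. If $t$ has depth less than $k$, then $\pi_i$ maps the $a$-successors of $t$ onto those of $\pi_i(t)$.

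\begin{lemma}\label{lem:edge}
Let $X$ be recurrent, $x\ed a y$ and $y\sim_m y'$. Suppose that no path of length less than $m$ leads from $y$ or $y'$ to $x$. Then adding the edge $x\ed a y'$ does not change the type of any point.
\end{lemma}

\begin{proof}
Let $X'$ be the enlarged piece, and choose an edge $x'\ed b y'$ of $X$. Let $T$ be the common unravelling of $y$ and $y'$ of depth $m$. For $i=1,2$, let $T_i$ consist of the nodes of depth less than $m$, with every edge into a node $t$ of depth $m$ redirected to $\pi_i(t)\in X$. Consider three kinds of extension of $X$:
\begin{enumerate}
\item a copy of $T_1$, with an $a$-edge from $x$ to its root;
\item a copy of $T_2$, with a $b$-edge from $x'$ to its root;
\item a copy of $T_2$, with an $a$-edge from $x$ to its root.
\end{enumerate}
Let $Y$ be $X$ with infinitely many extensions of each of the first two kinds, and let $Y'$ have infinitely many of each of the three kinds. The identity on $X$, together with $\pi_1$ and $\pi_2$, is a bisimulation from $Y$ to $X$. It is also one from $Y'$ to $X'$, because no node of depth less than $m$ projects to $x$. So it suffices to show that $(Y,z)\equiv_q(Y',z)$ for all $z\in X$.

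Every point of $X$ has a successor, so every node of $T_i$ leads back to $X$. Hence $Y$ and $Y'$ are strongly connected, and we may ignore the reachability predicate. Delete $X$ from both, recording the edges from and to each of its points by new unary predicates. We obtain two forests of bounded degree. Predicates for edges from $X$ occur only at roots, and predicates for edges to $X$ only at depth $m-1$.

No $3^q$-ball meets both of these levels. A ball in a tree of the third kind therefore occurs in the second kind if it omits the root, and in the first kind otherwise. By Theorem~\ref{thm:locality}(1), Duplicator wins the $q$-round game on the forests. By also copying moves in $X$, she wins on $(Y,z)$ and $(Y',z)$.\qed
\end{proof}

\begin{lemma}\label{lem:patterns}
Let $X_1,X_2$ be recurrent pieces that realise the same $n$-patterns. If $(X_1,x_1)\sim_n(X_2,x_2)$, then $\tp(X_1,x_1)=\tp(X_2,x_2)$.
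\end{lemma}

\begin{proof}
For recurrent $X$, obtain $X^+$ by adding $x\ed a y'$ whenever $x\ed a y\sim_m y'$ in $X$. We claim that this changes no type.

Take a prime $N>\max(|X|,m)$. Let $X\times\mathbb Z_N$ have the colours of $X$ and the edges $(x,i)\ed a(y,i+1)$ for $x\ed a y$. Its projection to $X$ is a bisimulation. It is recurrent, since each point of $X$ lies on a cycle of length prime to $N$.

Pass from $X\times\mathbb Z_N$ to $X^+\times\mathbb Z_N$ one edge at a time. In every intermediate piece, $(x,i)$ has the $j$-pattern that $x$ has in $X$, by induction on $j\le m$. Moreover, every path from layer $i+1$ to layer $i$ has length at least $N-1\ge m$. So Lemma~\ref{lem:edge} applies at every step. As $X^+\times\mathbb Z_N$ is bisimilar to $X^+$, the claim follows.

It remains to check that $\sim_n$, computed in $X_1$ and $X_2$, is a bisimulation between $X_1^+$ and $X_2^+$. Suppose that $u\sim_n v$ and $u\ed a u''\sim_m u'$ in $X_1$. Choose $v',v''\in X_2$ with $v'\sim_n u'$ and $v\ed a v''\sim_m u''$. Then $v''\sim_m v'$, so $v\ed a v'$ in $X_2^+$. The other direction is symmetric.\qed
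\end{proof}

To apply this lemma, we need a way of making pieces recurrent. Draw an arrow from a type $\tau$ to a type $\sigma$ if some colour $c$ with $\delta(c)=\tau$ has an exit $(a,\sigma)$. Write $\sigma\le\tau$ if a possibly empty sequence of arrows leads from $\tau$ to $\sigma$. By Lemma~\ref{lem:basic}(3), every edge $x\ed a y$ of a piece gives an arrow from the type of $x$ to that of $y$.

A {\em level} is an equivalence class of the preorder $\le$. Fix a level $\Gamma$, and call $(a,\sigma)$ a {\em $\Gamma$-exit} if $\sigma\in\Gamma$.

\begin{definition}
The hub $H$ of $\Gamma$ has as its points the colours $c$ that have a $\Gamma$-exit and satisfy $\delta(c)\in\Gamma$. The point $c$ has colour $c$ and label $\delta(c)$, and $c\ed a c'$ iff $(a,\delta(c'))$ is an exit of $c$.
\end{definition}

All edges of $H$ are backed, so its labelling is consistent. The hub is non-empty iff there is an arrow within $\Gamma$. In that case any two members of $\Gamma$, equal or not, are joined by a non-empty sequence of arrows within $\Gamma$, and the colours witnessing these arrows form a path in $H$. It follows that $H$ is recurrent, and that for each $\tau\in\Gamma$ we can fix
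\begin{itemize}
\item a point $h_\tau\in H$ with label $\tau$, and
\item a point $g_\tau\in H$ with an exit $(a_\tau,\tau)$.
\end{itemize}
To {\em enter} a new point $u$ with label $\tau$ means to add the edge $g_\tau\ed{a_\tau}u$. This edge is backed.

\begin{lemma}\label{lem:local}
Let $X_1,X_2$ be finite pieces all of whose points have types in $\Gamma$. If $(X_1,x_1)\sim_{n+1}(X_2,x_2)$, then $\tp(X_1,x_1)=\tp(X_2,x_2)$.
\end{lemma}

\begin{proof}
Suppose not. Let $T$ be the common unravelling of depth $n+1$, and put $\lambda_i(t)=\tp(X_i,\pi_i(t))$. Let $T'$ consist of the nodes $t$ such that $\lambda_1$ and $\lambda_2$ differ at $t$ and at all of its ancestors. Replace each edge $t\ed a t'$ leaving $T'$ by the exit $(a,\lambda_1(t'))=(a,\lambda_2(t'))$ at $t$.

Both labellings are consistent at all nodes of $T'$ of depth at most $n$. Each such node therefore has a child in $T'$, since otherwise its two labels would agree. In particular, $X_1$ has an edge, so $H$ is non-empty.

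Form a piece $Y$ from $H$ and two copies of the nodes of $T'$ of depth at most $n$, labelling the $i$-th copy by $\lambda_i$. Enter both roots. In the $i$-th copy, redirect each edge into a node $t$ of depth $n+1$ to $h_{\lambda_i(t)}$.

Then $Y$ is recurrent and its labelling is consistent. Every cycle meets $H$, and all edges starting in $H$ are backed, so the labelling is correct by Lemma~\ref{lem:loop}. The two roots thus have different types. But they have the same $n$-pattern, which contradicts Lemma~\ref{lem:patterns} with both pieces equal to $Y$.\qed
\end{proof}

The next lemma says that one $\Gamma$-exit is enough to make a consistent labelling of a recurrent piece correct, however many cycles avoid it.

\begin{lemma}\label{lem:exit}
Let $C$ be recurrent and let $\lambda\colon C\to\Gamma$ be consistent. If some $x_0\in C$ has a $\Gamma$-exit $(b,\tau)$, then $\lambda$ is correct.
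\end{lemma}

\begin{proof}
Consistency at $x_0$ gives an arrow within $\Gamma$, so $H$ is non-empty. Let $Y$ consist of $H$ and $C\times\{0,\dots,n\}$, where $(x,i)$ has the colour and label of $x$. Enter every point $(x,0)$, and add the following edges:
\begin{itemize}
\item $(x,i)\ed a(y,i+1)$ for $i<n$, and $(x,n)\ed a h_{\lambda(y)}$, whenever $x\ed a y$ in $C$;
\item $(x_0,i)\ed b h_\tau$ for all $i\le n$.
\end{itemize}
Every point of $C$ has a predecessor and a successor, so $Y$ is recurrent. Its labelling is consistent and every cycle meets $H$. By Lemma~\ref{lem:loop}, the labelling is correct.

Obtain $Y'$ from $Y$ by adding $C$ itself, entering each of its points, and adding the edge $x_0\ed b h_\tau$. Then $Y'$ is recurrent as well. A simultaneous induction on $j\le n$ gives
\[
(Y,u)\sim_j(Y',u)\ \text{ for }u\in Y,\qquad (Y,(x,i))\sim_j(Y',x)\ \text{ for }x\in C,\ i+j\le n.
\]
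Here an edge entering $x$ is matched with the edge entering $(x,0)$, an edge $x\ed a y$ with $(x,i)\ed a(y,i+1)$, and $x_0\ed b h_\tau$ with $(x_0,i)\ed b h_\tau$.

Thus $Y$ and $Y'$ realise the same $n$-patterns. Lemma~\ref{lem:patterns} yields $\tp(Y',h_\tau)=\tau$ and $\tp(Y',x)=\tp(Y,(x,0))=\lambda(x)$ for $x\in C$. Cutting $Y'$ to $C$ only adds the exit $(b,\tau)$ to $x_0$, which already has it. So $Y'|C=C$, and Lemma~\ref{lem:basic}(2) completes the proof.\qed
\end{proof}

\section{The master modality}\label{sec:master}

A {\em component} of a finite piece is a maximal strongly connected subset, and it is {\em final} if no edge leaves it. Lemma~\ref{lem:local} proposes a type for each point, and Lemma~\ref{lem:exit} confirms the proposal on the recurrent components that are not final. Only the final components remain, and the patterns that they realise can be described with $\dia*$.

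\begin{theorem}\label{thm:master}
$\FO[*]/{\sim}\equiv\ML[*]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:JW}, it suffices to show that each type is definable in $\ML[*]$ over finite models. We use induction on levels. Let $\Gamma$ be a level, and assume that each member of the set $D$ of types strictly below $\Gamma$ is so definable.

For a finite model $M$, let $M^\circ$ be the cut of $M$ to the points whose type is not in $D$. All its exits have types in $D$, so its domain and colours are defined in $M$ by fixed formulas of $\ML[*]$. Since $D$ is downward closed, a path of $M$ that ends in $M^\circ$ lies in $M^\circ$. Hence every $\ML[*]$ formula about $M^\circ$ translates, independently of $M$, to one about $M$.

For $x\in M^\circ$, let $M^\circ_x$ be the part of $M^\circ$ reachable from $x$. Set $k=n+2$. The {\em profile} of $x$ consists of
\begin{enumerate}
\item the $k$-pattern of $x$ in $M^\circ$;
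\item the set of $k$-patterns realised in $M^\circ_x$;
\item the family of those sets $\Pi$ of $k$-patterns such that some final component of $M^\circ_x$ realises exactly $\Pi$.
\end{enumerate}
A set $\Pi$ belongs to the family in (3) iff $x$ satisfies, in $M^\circ$, the formula
\[
\dia*[*]\Big(\bigvee\Pi\wedge\bigwedge_{\pi\in\Pi}\dia*\pi\Big).
\]
So each of the finitely many profiles is definable. It remains to prove that if $x\in M^\circ$ has its type in $\Gamma$ and $x'\in N^\circ$ has the same profile, with $M,N$ finite, then $x$ and $x'$ have the same type. Each $\tau\in\Gamma$ is then defined by a disjunction of profiles.

Put $X=M^\circ_x$ and $X'=N^\circ_{x'}$. By Lemma~\ref{lem:basic}, their points have the same types as in $M$ and $N$. In particular, all points of $X$ have types in $\Gamma$. For $y'\in X'$, let $\lambda(y')$ be the type of any $y\in X$ with $y\sim_{n+1}y'$. Such a point exists by (2), and its choice does not matter by Lemma~\ref{lem:local}. We can even choose $y\sim_k y'$. Then $y$ and $y'$ have the same colour and their successors match up to $\sim_{n+1}$, so $\lambda$ is consistent at $y'$.

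We show that $\lambda$ gives the correct types on each component $C$ of $X'$, assuming that it does so on all other components reachable from $C$. By this assumption, $\lambda$ is consistent on $X'|C$. By Lemma~\ref{lem:basic}(2), it is enough to show that it is correct on $X'|C$.
\begin{itemize}
\item If $C$ contains no edge, then it is a single point, and consistency implies correctness.
\item If $C$ contains an edge and is not final, then $X'|C$ is recurrent and has a $\Gamma$-exit. Lemma~\ref{lem:exit} applies.
\item If $C$ contains an edge and is final, then by (3) some final component $C_0$ of $X$ realises the same $k$-patterns. Thus $C_0$ contains an edge too. Restricting to a final component changes neither patterns nor types. Given $y'\in C$, choose $y\in C_0$ with $y\sim_k y'$. Lemma~\ref{lem:patterns} gives $\tp(C,y')=\tp(C_0,y)=\lambda(y')$.
\end{itemize}
So $\lambda$ is correct, and (1) gives $\tp(X',x')=\lambda(x')=\tp(X,x)$.\qed
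\end{proof}

The theorem needs invariance over infinite models. Over finite transitive frames, van Benthem's theorem fails because first-order logic can detect cycles, and Dawar and Otto~\cite{DO} restore it by adding operators that assert the existence of certain cycles. No such operators can suffice for $\FO[*]$, since a counterexample already appears on acyclic models.

\begin{proposition}\label{prop:finite}
Some formula of $\FO[*]$ is bisimulation-invariant over finite models but is not equivalent to any formula of $\ML[*]$ over finite acyclic models.
\end{proposition}

\begin{proof}
We use two letters $p,z$. For $\epsilon\in\{z,\neg z\}$, call a point {\em $\epsilon$-bound} if some path from it satisfies $p$ exactly at its last point, and that point satisfies $\epsilon$. Let $\Psi$ say that no cycle is reachable and no reachable point is both $z$-bound and $\neg z$-bound. This is invariant over finite models.

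Let $B_\epsilon(y)$ say that $y$ reaches a point $v$ satisfying $p\wedge\epsilon$ such that no other $p$-point is both reachable from $y$ and reaches $v$. Let $\psi(x)$ say that no cycle is reachable and that, on the points reachable from $x$, the sets $B_z$ and $B_{\neg z}$ are disjoint and closed under taking predecessors that satisfy $\neg p$. This is a formula of $\FO[*]$.

In a finite acyclic model, $B_\epsilon$ implies being $\epsilon$-bound. If $\psi$ holds, the converse follows on the reachable points by induction on the path. If $\Psi$ holds, the converse follows because an $\epsilon$-bound point reaches some first $p$-point, and so satisfies $B_z$ or $B_{\neg z}$. Hence $\psi$ defines $\Psi$ on finite models.

Given $d$, put $N=d+2$ and take a path $x_{2N(d+1)}\ed a\cdots\ed a x_0$. Make $p$ true at the multiples of $N$ and $z$ at the multiples of $2N$. By induction on $e$, the points $x_i,x_j$ agree on formulas of modal depth at most $e$ whenever $i,j\ge2Ne$ and $x_i\sim_e x_j$. In the case of $\dia*$, a witness $x_l$ with $l>j$ is replaced by $x_{l'}$, where $l'\equiv l\pmod{2N}$ and $j-2N<l'\le j$.

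This applies with $e=d$ to $i=2Nd+N-1$ and $j=i+N$. Add two points with empty valuation, one with an $a$-edge to $x_i$ only and one with $a$-edges to both $x_i$ and $x_j$. They agree on formulas of depth at most $d$, but only the first satisfies $\Psi$.\qed
\end{proof}

\section{Regular path predicates}\label{sec:regular}

We return to arbitrary models and now allow several path predicates. Everything depends on whether one of them can isolate a smaller loop inside another.

\begin{definition}
A family $\LL$ of regular languages is closed if it is closed under union, difference and the quotients $L\mapsto\{w:uwv\in L\}$. It has nested loops if there are $K,L\in\LL$ and distinct non-empty words $\alpha,\beta$ such that, for all $k\ge1$ and $w_1,\dots,w_k\in\{\alpha,\beta\}$,
\[
w_1\cdots w_k\in L,\qquad\text{and}\qquad w_1\cdots w_k\in K\iff w_1=\dots=w_k=\alpha .
\]
\end{definition}

Without nested loops, a product with a finite automaton reduces all the path predicates to plain reachability.

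\begin{proposition}\label{prop:positive}
If $\LL$ is closed and has no nested loops, then $\FO[\LL]/{\sim}\equiv\ML[\LL]$.
\end{proposition}

\begin{proof}
Let $\varphi(x)\in\FO[\LL]$ be invariant. We may assume that it mentions a non-empty language, as otherwise van Benthem's theorem applies. Identify two words if they belong to the same quotients of the languages in $\varphi$. This gives a morphism $h$ from $A^*$ onto a finite monoid $S$; call $h(w)$ the {\em value} of $w$.

Let $U$ be the set of values of words that belong to at least one of these quotients. Then $1\in U$, and $U$ is closed under taking factors. Each language in $\varphi$ is a union of sets $h^{-1}(s)$ with $s\in U$, and all such sets lie in $\LL$ because $\LL$ is closed.

\smallskip\noindent{\em Bad elements.}
Write $s\prec t$ if $s\in StS$ and $t\notin SsS$. Let $\mathcal E$ be the set of idempotents in $h(A^+)$. Call $s$ {\em bad} if $s\notin U$ or $s\prec e$ for some $e\in\mathcal E$. A product with a bad factor is bad, and $1$ is not bad.

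No $f\in\mathcal E\cap U$ is bad. Otherwise $f=uev\prec e$ for some $e\in\mathcal E$ and $u,v\in S$. Then $f'=evfue$ is an idempotent with $ef'=f'e=f'$ and $uf'v=f$. So $e,f'\in\mathcal E\cap U$, and $f'\ne e$ because $f'\in SfS$. Non-empty words $\alpha,\beta$ with values $e,f'$ now give nested loops, with $K=h^{-1}(e)$ and $L=h^{-1}\{e,f'\}$.

By Ramsey's theorem there is $d\ge1$ such that, in every product of $d$ non-empty words, some non-empty block of consecutive factors has idempotent value. Consequently, a word with value in $U$ cannot contain $d$ disjoint factors with bad values. Indeed, it would then be a product of $d$ words with bad values, and the block would have a bad value in $\mathcal E\cap U$.

\smallskip\noindent{\em Truncation.}
Consider the deterministic automaton with states $(j,t)$, where $j\in\mathbb N$ is the {\em stage} and $t\in S$ is not bad. On reading $a$, it moves to $(j,th(a))$ if $th(a)$ is not bad, and to $(j+1,1)$ otherwise. Let $M^\infty$ be the product of a model $M$ with this automaton, and let $M^\ell$ be its restriction to stages at most $\ell$. Write $x^0$ for the point $(x,(0,1))$.

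Stages never decrease along a path. The word read after one increase, up to and including the next, has a bad value. So an edge of any relation in $\varphi$ changes the stage by at most $d$. Take $\rho$ for $\varphi$ from Theorem~\ref{thm:locality}(2), and put $\ell=\rho d$. Then $x^0$ has the same $\rho$-ball in $M^\infty$ and in $M^\ell$. Applying that theorem to their disjoint union and using invariance, we get
\begin{equation}\label{eq:trunc}
M,x\models\varphi\iff M^\infty,x^0\models\varphi\iff M^\ell,x^0\models\varphi .
\end{equation}

\noindent{\em Elimination of the path predicates.}
Introduce a proposition letter for each state of stage at most $\ell$. Call a model {\em sorted} if each point carries exactly one such state and all edges follow the transitions. Thus $M^\ell$ is sorted. We claim that $R_{h^{-1}(s)}$ is definable in $\FO[*]$ over sorted models, for every $s\in S$. A path consists of at most $\ell+1$ paths within single stages, separated by single edges. It is therefore enough to handle paths within one stage, and those of length less than $d$ can be listed.

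Any other such path has a label $uvw$ with $|uv|\le d$ and $e=h(v)\in\mathcal E$. Let it lead from a point $x$ in state $(j,t)$ to a point $y$ in state $(j,t')$. Put $c=th(u)$, so that $t'=ce\,h(w)$. As $ce$ is not bad, $e=s_1ces_2$ for some $s_1,s_2\in S$. Then $e=(s_1c)^k\,e\,s_2^k$ for all $k\ge1$. Choosing $k$ with $(s_1c)^k$ idempotent gives $e=(s_1c)^ke$. So $e=c'ce$ for some $c'$ depending only on $c$ and $e$, and
\[
h(uvw)=h(u)\,c'ce\,h(w)=h(u)\,c'\,t' .
\]
This value does not depend on $w$. We may thus take the disjunction, over the finitely many $j,t,t',u,v$ for which it equals $s$, of the statements `$x$ has state $(j,t)$, $y$ has state $(j,t')$, and $x\ed{uv}y'$ for some $y'$ that reaches $y$'. This proves the claim.

It follows that `the submodel generated by $x$ is sorted and satisfies $\varphi$ at $x$' is expressible in $\FO[*]$. This property is invariant, so by Theorem~\ref{thm:master} it is defined by some $\psi\in\ML[*]$.

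\smallskip\noindent{\em Translation.}
For each $\chi\in\ML[*]$ and each state $\sigma$ of stage at most $\ell$, there is $\chi^\sigma\in\ML[\LL]$ that holds at $x$ in $M$ iff $\chi$ holds at $(x,\sigma)$ in $M^\ell$. This follows by induction on $\chi$. For $\dia*$, note that the words leading from one state to another form a finite union of products of letters and languages $h^{-1}(s)$ with $s$ not bad, and these languages are in $\LL$. By~\eqref{eq:trunc}, $\varphi$ is equivalent to $\psi^{(0,1)}$.\qed
\end{proof}

For the converse we begin with two actions. The idea is to let the $b$-edges certify that no point is reached by two different kinds of $a$-path. Under this promise, first-order logic can evaluate an `until' formula, and that formula is used in turn to read the certificates.

\begin{lemma}\label{lem:counter}
Let $A=\{a,b\}$. Some invariant formula of $\FO[\{a^*,A^*\}]$ is not equivalent over finite models to any formula of test-free $\PDL$.
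\end{lemma}

\begin{proof}
Call an $a$-path {\em clean} if none of its points satisfies $p$, and {\em dirty} otherwise. A point is {\em open} if a clean path leads from it to a point satisfying $z$. The {\em entries} of $(M,x)$ are $x$ and the $b$-successors of points reachable from $x$. Let $\Phi$ be the following invariant property.
\begin{quote}
For every $a$-path from an entry to a point $y$, the point $y$ has a $b$-successor. If the path is clean, no $b$-successor of $y$ is open. If it is dirty, all of them are.
\end{quote}

\noindent{\em Definability.}
Put
\begin{align*}
C(r,y)&:=R_{a^*}(r,y)\wedge\neg\exists v\,\big(R_{a^*}(r,v)\wedge p(v)\wedge R_{a^*}(v,y)\big),\\
O(r)&:=\exists y\,\big(C(r,y)\wedge z(y)\big).
\end{align*}
Let $\varphi(x)$ say that every entry $r$ satisfies the following.
\begin{enumerate}
\item If $\neg p(r)$ then $C(r,r)$; and if $C(r,y)$, $y\ed a y'$ and $\neg p(y')$, then $C(r,y')$.
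\item If $R_{a^*}(r,y)$, then $y$ has a $b$-successor, and each of its $b$-successors $v$ satisfies $O(v)\leftrightarrow\neg C(r,y)$.
\end{enumerate}
Condition (1) holds iff no point is reached from $r$ by both a clean and a dirty path, and so it follows from $\Phi$. If it holds for all entries $r$, then $C(r,y)$ says that there is a clean path from $r$ to $y$, and $O(r)$ says that $r$ is open. The points $v$ in (2) are entries, so (2) then expresses $\Phi$. Hence $\varphi$ defines $\Phi$.

\smallskip\noindent{\em The models.}
Let $M_N$ have the points $g,r,r',u_0,\dots,u_N,v_0,\dots,v_N$. The letter $p$ holds only at $g$, and $z$ only at $u_0$ and $v_0$. The edges are as follows.
\begin{itemize}
\item Every point has an $a$-loop and an $a$-edge to $g$. In addition, $g\ed a v_N$, and $u_{i+1}\ed a u_i$ and $v_{i+1}\ed a v_i$ for $i<N$.
\item The points $r$ and $u_i$ have a $b$-edge to $r$. The points $r'$, $g$ and $v_i$ have a $b$-edge to $u_N$.
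\end{itemize}
The point $u_N$ is open and $r$ is not. From either of them, clean paths end at $r$ or some $u_i$, and dirty paths end at $g$ or some $v_i$. So $\Phi$ holds at $r$. It fails at $r'$, as the path of length $0$ shows.

\smallskip\noindent{\em Indistinguishability.}
Fix a test-free formula of modal depth $D$. Choose $t$ so that its languages, including single letters, have automata with at most $t$ states, and take $N>Dt$. Give $u_i$ and $v_i$ height $i$, and give $r,r'$ height $\infty$. Write $x\approx_d y$ if $x=y=g$, or if neither is $g$ and their heights are equal or both exceed $dt$. We show that, for $d\le D$, points related by $\approx_d$ agree on the subformulas of depth at most $d$. As $r\approx_D r'$, this will complete the proof.

The case $d=0$ is clear. Let $d<D$, $x\approx_{d+1}y$ and $x\ed w x'$, where $w$ belongs to one of our languages $L$. We need $y'\approx_d x'$ with $R_L(y,y')$. Write $w=w_1a^j$, where $w_1$ is empty or ends in $b$. Every point has successors for both actions, so we can follow $w_1$ from $y$. The two paths then arrive at points $x_1\approx_{d+1}y_1$, because all $b$-edges end in $\{r,u_N\}$. There are three cases.
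\begin{itemize}
\item If $j\ge t$, pumping gives $j'\ge N+2$ with $w_1a^{j'}\in L$. The word $a^{j'}$ leads from $y_1$ to $g$ and to every $v_i$. One of these points is $\approx_d$-related to $x'$.
\item If $j<t$ and the remaining path from $x_1$ visits $g$, we wait at $y_1$, arrive at $g$ at the same moment, and copy the path from then on.
\item Otherwise the remaining path lowers the height by less than $t$. If $x_1,y_1$ have equal heights, we make the same changes of height from $y_1$. If both heights exceed $(d+1)t$, we stay at $y_1$.\qed
\end{itemize}
\end{proof}

We transfer this example by {\em encodings}. An encoding sends each $\{a,b\}$-model $M$ to a model $M'$ on $M\times Q$, for a fixed finite set $Q$. The valuation at $(y,f)$ depends only on $f$ and the valuation at $y$. The edges are given by a fixed set of rules of the form
\[
(y,f)\ed c(y',f')\quad\text{whenever}\quad y\ed w y',\qquad\text{where }w\in\{\varepsilon,a,b\}.
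\]
For every test-free formula $\chi$ and every $f\in Q$, there is a test-free formula that holds at $y$ in $M$ iff $\chi$ holds at $(y,f)$ in $M'$. This follows by induction on $\chi$. For $\dia L$, consider the sequences of rules from $f$ to $f'$ whose letters $c$ spell a word of $L$; the concatenations of their words $w$ form a regular language. Thus no test-free formula separates $(r,f)$ from $(r',f)$ in all the models $M_N'$.

\begin{proposition}\label{prop:negative}
If $\LL$ has nested loops, then some invariant formula of $\FO[\LL]$ is not equivalent over finite models to any formula of test-free $\PDL$.
\end{proposition}

\begin{proof}
Take $K,L,\alpha,\beta$ as in the definition. Let $F$ be the graph formed by two cycles, labelled $\alpha$ and $\beta$, that share only their starting vertex $o$. Use a new proposition letter for each vertex of $F$. Call a point {\em proper} if it carries exactly one vertex $f$ and, for each action $c$, each of its $c$-successors carries a $c$-successor of $f$.

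Let $\gamma(x)$ say that $x$ carries $o$ and all points reachable from $x$ are proper. This is invariant. It is expressible in $\FO[\LL]$, since it suffices to check the points at most $\max(|\alpha|,|\beta|)$ steps after $x$ or after an $R_L$-successor of $x$. Indeed, a shortest path to an improper point has the label of a path from $o$ in $F$, and so it ends at a checked point.

Under $\gamma$, define an $\{a,b\}$-model on the reachable $o$-points. Its $a$-edges and $b$-edges are the paths labelled $\alpha$ and $\beta$, respectively, with no intermediate $o$-point. Every path between $o$-points is a sequence of these. So, on $o$-points, the reflexive closures of $R_K$ and $R_L$ are the relations $R_{a^*}$ and $R_{\{a,b\}^*}$ of the derived model. Hence `$\gamma$ holds and the derived model satisfies $\Phi$' is expressible in $\FO[\LL]$. It is invariant, because bisimulations restrict to the derived models.

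Finally, use the encoding whose set $Q$ consists of the vertices of $F$, where $(y,f)$ carries $f$ and the letters of $y$. It has one rule for each edge of $F$, with $w=a$ for the first edge of the $\alpha$-cycle, $w=b$ for the first edge of the $\beta$-cycle, and $w=\varepsilon$ otherwise. Our formula holds at $(r,o)$ and fails at $(r',o)$ in every $M_N'$.\qed
\end{proof}

Since $\ML[\LL]$ is contained in test-free $\PDL$, Propositions~\ref{prop:positive} and~\ref{prop:negative} give the classification.

\begin{theorem}\label{thm:dichotomy}
For a closed family $\LL$ of regular languages, $\FO[\LL]/{\sim}\equiv\ML[\LL]$ if and only if $\LL$ has no nested loops.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item Let $\LL=\{B^*:B\in\mathcal G\}$ for a set $\mathcal G$ of groups of agents. Then $\FO[\LL]/{\sim}\equiv\ML[\LL]$ iff the members of $\mathcal G$ are pairwise disjoint.
\item Test-free $\PDL$ is the bisimulation-invariant fragment of $\FO[{\sf Reg}]$ iff $|A|=1$.
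\end{enumerate}
\end{corollary}

\begin{proof}
For (1), suppose that the groups are disjoint. The unions of languages among $\{\varepsilon\}$ and the $B^+$ form a closed family, which yields logics of the same expressive power as $\LL$. It has no nested loops: $\alpha\in K$ gives $\alpha\in B^+\subseteq K$ for some $B$, and then $\alpha\beta\in L$ forces $\beta\in B^+\subseteq K$. If the groups are not disjoint, there are $B,B'\in\mathcal G$ with $a\in B\cap B'$ and $b\in B'\setminus B$. Proposition~\ref{prop:negative} applies with $\alpha=a$, $\beta=b$, $K=B^*$ and $L=(B')^*$.

For (2), the case $|A|\ge2$ follows in the same way. Over one letter there are no nested loops, since $\alpha^{|\beta|}=\beta^{|\alpha|}$.\qed
\end{proof}

Over {\sf S5} models the characterisation holds with all groups present~\cite{CO}. Reflexivity and transitivity alone are not enough for this.

\begin{corollary}
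Let $A=\{1,2,3\}$. Some invariant formula of $\FO[\{\{1,2\}^*,A^*\}]$ is not equivalent to any formula of common knowledge logic over the finite models in which every $R_a$ is a preorder.
\end{corollary}

\begin{proof}
Use a new letter $e$. In the definition of $\Phi$, read an $a$-edge as an edge of $R_1\cup R_2$. Read a $b$-edge as an $R_3$-step to an $e$-point followed by an $R_2$-step to a $\neg e$-point. Define entries using $R_{A^*}$. As in Lemma~\ref{lem:counter}, the resulting property is invariant and definable.

Encode $M_N$ with $Q=\{0,1,2\}$. The point $(y,f)$ has the letters of $y$, together with $e$ if $f=2$. Put loops for all three agents at every point, and add the edges
\begin{itemize}
\item $(y,0)\ed1(y',1)$ for $y\ed a y'$;
\item $(y,1)\ed2(y,0)$ and $(y,2)\ed2(y,0)$ for all $y$;
\item $(y,0)\ed3(y',2)$ and $(y,1)\ed3(y',2)$ for $y\ed b y'$.
\end{itemize}
For each agent, no two of the added edges are consecutive, so all three relations are preorders. The derived $a$-paths from $(y,0)$ avoid $e$ and project onto the $a$-paths of $M_N$ from $y$, up to repeating points. If $y\ed b y'$, then $(y',0)$ is the only derived $b$-successor of $(y,0)$ and of $(y,1)$. The entries from $(r,0)$ are $(r,0)$ and $(u_N,0)$. So the property holds at $(r,0)$ and fails at $(r',0)$ for every $N$, and no test-free formula defines it on these models.\qed
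\end{proof}

\section{Conclusion}

Up to bisimulation, a reachability predicate adds exactly the master modality to first-order logic. The same correspondence holds for a closed family of regular path predicates precisely when the family has no nested loops. For common knowledge with overlapping groups, it holds over {\sf S5} but is lost once symmetry is dropped.

Two fragments remain to be identified. By Proposition~\ref{prop:finite}, the bisimulation-invariant fragment of $\FO[*]$ over finite models needs operators that are non-trivial even on acyclic graphs. By Lemma~\ref{lem:counter}, the invariant fragment of $\FO[{\sf Reg}]$ with two actions contains some uses of tests. We do not know a modal syntax for either.

\end{document}
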